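\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gm}{\mathbb{G}_{m}}
\newcommand{\ba}{\mathbf{A}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\ql}{\overline{\mathbf{Q}}_{l}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
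\newcommand{\cv}{\mathcal{V}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\xx}{\mathscr{X}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ec}{\mathrm{Ec}}
\newcommand{\ep}{\epsilon}

\title[The $\xi$-stable quotients]{The $\xi$-stable quotients of affine grassmannians and affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every semisimple group, in every characteristic, we construct the quotient $\xx^{\xi}/T$ of the $\xi$-stable part of the affine grassmannian and show that its homology is $H_{*}(BT)\otimes H_{*}(\xx)$. Chen had proved this formula for $\SL_{d}$ and predicted it for the classical groups. We obtain it as a limit of results on affine Springer fibers. In very good characteristic, the homology of the $\xi$-stable quotient of an affine Springer fiber is exactly the part of the equivariant homology of the fiber on which the translation lattice acts locally finitely. No purity is assumed. We then prove, as Chen expected, that the affine Springer fiber of a topologically nilpotent element is pure if and only if its $\xi$-stable quotient is.
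\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$, and put $F=k(\!(\ep)\!)$, $\co=k[\![\ep]\!]$. In this introduction $G$ is a semisimple group of rank $r$ over $k$, $T$ is a maximal torus, $K=G(\co)$, and $\xx=G(F)/K$ is the affine grassmannian.

A Borel subgroup $TN$ attaches to a point $x\in\xx$ the cocharacter $\mu$ for which $x\in N(F)\ep^{\mu}K/K$. As the Borel subgroup varies, these cocharacters span a polytope $\ec(x)$. The point $x$ is called $\xi$-stable when $\ec(x)$ contains a fixed generic vector $\xi$. This notion comes from the work of Chaudouard and Laumon \cite{cl}. Chen \cite{chen} constructed the quotient $\xx^{\xi}/T$ of the stable part for the classical groups. His construction uses a different auxiliary torus at each finite level, and he doubted that one polarization could serve for all levels. We begin by observing that it can.

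\begin{thm}\label{A}
For every semisimple group $G$, in every characteristic, $\xx^{\xi}$ is the stable locus of a single $T$-linearized ample line bundle on $\xx$. The geometric quotient $\xx^{\xi}/T$ exists and is ind-projective.
\end{thm}

For $\SL_{d}$, Chen computed the Poincar\'e series of the quotient by Poincar\'e duality on a cofinal family of rationally smooth Schubert varieties. His paper ends by predicting the answer for the other classical groups. We prove it for all groups.

\begin{thm}\label{B}
For every semisimple group $G$, in every characteristic, the inclusion $\xx^{\xi}\subset\xx$ induces a ring isomorphism $H^{*}_{T}(\xx)\cong H^{*}(\xx^{\xi}/T)$. Hence $H_{*}(\xx^{\xi}/T)\cong H_{*}(BT)\otimes H_{*}(\xx)$. If $e_{1},\dots,e_{r}$ are the exponents of $G$, then $\xx^{\xi}/T$ has Poincar\'e series
$$
\frac{|\pi_{1}(G)|}{(1-t^{2})^{r}}\prod_{i=1}^{r}(1-t^{2e_{i}})^{-1}.
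$$
\end{thm}

Our main results concern the affine Springer fibers
$$
\xx_{\gamma}=\{gK\in\xx\mid\Ad(g^{-1})\gamma\in\kg(\co)\},
$$
of which $\xx$ is the limit as $\gamma$ tends to $0$. Let $\gamma\in\kg(F)$ be regular semisimple and let $A$ be the maximal split subtorus of its centralizer. After conjugation, $A\subset T$, and $\xi$-stability is defined with respect to $A$. We assume that $\gamma$ is \emph{admissible} (Definition \ref{adm}). This is automatic in characteristic zero or large. In every characteristic it covers the elements of $\kt(\co)$ on which no root vanishes, for which $A=T$.

The quotient $\xx_{\gamma}^{\xi}/A$ is a projective variety. The lattice $\Lambda=X_{*}(A)$ acts on $\xx_{\gamma}$, but it does not preserve $\xx_{\gamma}^{\xi}$. Call a vector of $H^{A}_{*}(\xx_{\gamma})$ \emph{$\Lambda$-finite} if its translates span a finite dimensional space.

\begin{thm}\label{C}
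Let $\gamma$ be admissible and $\xi$ generic.
\begin{enumerate}
\item The natural map $H_{*}(\xx_{\gamma}^{\xi}/A)\to H_{*}^{A}(\xx_{\gamma})$ is injective.
\item Suppose that $\mathrm{char}(k)$ is zero, or very good for $G$, or good with $G$ simply connected. Then the image is the space of all $\Lambda$-finite vectors. In particular, the rings $H^{*}(\xx^{\xi}_{\gamma}/A)$ for different $\xi$ are canonically isomorphic.
\end{enumerate}
\end{thm}

Chen's motivation was the purity conjecture of Goresky, Kottwitz and MacPherson \cite{gkm1}. He expected that the purity of $\xx_{\gamma}$, which is usually not of finite type, could be tested on the projective quotient. This is so.

\begin{thm}\label{D}
Let $k$ be $\overline{\mathbf{F}}_{p}$ or $\mathbf{C}$, let $\gamma$ be admissible and $\xi$ generic. If $\xx_{\gamma}$ is pure, so is $\xx^{\xi}_{\gamma}/A$. The converse holds if $\ad\gamma$ is topologically nilpotent and $\mathrm{char}(k)$ is as in Theorem \ref{C}(2).
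\end{thm}

This is a statement about each $\gamma$ separately, and it does not assert that purity holds in general. It shows for example that the quotient is pure for the equivalued elements treated in \cite{gkm2}. Without topological nilpotence the quotient can be empty. The condition on the characteristic is vacuous for $\SL_{d}$. We do not know whether it can be removed for the other groups.

Several earlier results are close to ours. Over $\mathbf{C}$, the connectedness of the levels of the moment map on based loop groups \cite{hhjm} is a relative of Theorem \ref{B} in degree $0$. For $\gl_{d}$, the global analogues of $\xx^{\xi}_{\gamma}/A$ are the fine compactified Jacobians of planar curves. Their Betti numbers are independent of the stability condition by \cite{msv}. The same statement for their cohomology rings was conjectured in \cite{bmsy} and has just been proved in \cite[Theorem 0.9]{mult} by other methods. In \cite{chen2}, Chen compares the purity of $\xx_{\gamma}$ with that of a fundamental domain, assuming purity for the proper Levi subgroups. Theorem \ref{D} needs no such assumption.

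The proofs rest on two facts. First, although $\xx_{\gamma}$ is singular, Braden's theorem \cite{braden} gives a Thom isomorphism along each stratum of Chen's Arthur-Kottwitz reduction. The method of Atiyah-Bott \cite{ab} and Kirwan \cite{kirwan} then applies, and yields Theorems \ref{C}(1) and \ref{B}. Second, for a Levi subgroup $M$, the normal cone of $\xx^{M}_{\gamma}$ in $\xx_{\gamma}$ is isotropic for a residue pairing. This allows us to move the Thom class from the stratum to the fixed locus, and it leads to Theorems \ref{C}(2) and \ref{D}. The way we use isotropy is modeled on the localized square root Euler classes of Oh-Thomas \cite{ot} and Kiem-Park \cite{kp}.

\subsection*{Notations}

For the sake of induction, $G$ is from now on connected reductive. For a Levi subgroup $M\supset T$, let $A_{M}$ be its maximal central torus and $\ka_{M}=X_{*}(A_{M})\otimes\br$. Then $\ka_{T}=\ka_{M}\oplus\ka_{T}^{M}$, where $\ka^{M}_{T}$ is spanned by the coroots of $M$. We write $y_{M}$ for the first component of $y$, and $\ka_{M,\bz}$ for the projection of $X_{*}(T)$ to $\ka_{M}$.

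We fix a Levi subgroup $M_{0}\supset T$ and put $A=A_{M_{0}}$, $\ka=\ka_{M_{0}}$, $\ka^{M}=\ka\cap\ka^{M}_{T}$. The setting of \cite{chen} is $M_{0}=A=T$. Let $\cl(M_{0})$ and $\cf(M_{0})$ be the sets of Levi and parabolic subgroups containing $M_{0}$, and $\cp(M_{0})$ the set of parabolic subgroups with Levi factor $M_{0}$. For $\lambda\in\ka$, let $P_{\lambda}=M_{\lambda}N_{\lambda}\in\cf(M_{0})$ be given by the roots $\alpha$ with $\alpha(\lambda)\geq0$. The opposite of $P=MN$ is $P^{-}=MN^{-}$.

Cohomology has coefficients in $\ql$, with $l\neq\mathrm{char}(k)$. For a scheme $V$ of finite type with an $A$-action, $H^{*}_{A}(V)$ is computed in each degree on $V\times^{A}(\ba^{n}\setminus0)^{\dim A}$, $n\gg0$. Its graded dual is $H_{*}^{A}(V)$; this is not Borel-Moore homology. We write $H^{*}_{A,S}(V)$ for cohomology with supports in a locally closed invariant subset $S$. It is a module over $H_{A}^{*}(S)$. The homology of an ind-scheme is the direct limit over its subschemes of finite type, and its cohomology is the graded dual. When weights are used, $k$ is $\overline{\mathbf{F}}_{p}$ or $\mathbf{C}$, and \emph{pure} means that $H_{i}$ has weight $-i$ for all $i$. Tate twists are shown only where they matter.

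\section{Recall on affine grassmannians and torus actions}

\subsection{Retractions and polytopes}

For a linear algebraic group $H$, let $\xx^{H}$ be its affine grassmannian, with its natural and possibly non-reduced ind-scheme structure. Let $\lambda\in X_{*}(A)$ and $P=P_{\lambda}=MN$. The fixed ind-scheme of $\lambda$ on $\xx=\xx^{G}$ is $\xx^{M}$, and the attractor is $\xx^{P}$ \cite[Proposition 3.4]{hr}. Thus the retraction $f_{P}(nmK)=mK$ given by the Iwasawa decomposition is
$$
f_{P}(x)=\lim_{t\to0}\lambda(t)x.
$$
Let $H_{M}:\xx^{M}\to\ka_{M,\bz}$ be the locally constant function with $H_{M}(\ep^{\mu})=\mu_{M}$. Put $\xx^{M}[\nu]=H_{M}^{-1}(\nu)$ and $H_{P}=H_{M}\circ f_{P}$. The polytope $\ec(x)\subset\ka$ is the convex hull of the $H_{P}(x)$, $P\in\cp(M_{0})$. It is constant on $A$-orbits, and $\ec(\ep^{\mu}x)=\mu+\ec(x)$ for $\mu\in X_{*}(A)$.

Choose a closed embedding $G\subset\gl(W)$. It induces a closed immersion of $\xx$ in the space of lattices $L\subset W\otimes F$ (Beilinson and Drinfeld, see \cite[Lemma 2.2]{chen}). Let $L_{0}=W\otimes\co$, and let $\xx_{n}\subset\xx$ be the projective scheme defined by $\ep^{n}L_{0}\subset L\subset\ep^{-n}L_{0}$. The lines
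$$
\cd_{L}=\det(L_{0}/\ep^{n}L_{0})\otimes\det(L/\ep^{n}L_{0})^{-1},\qquad n\gg0,
$$
form a $T$-equivariant line bundle $\cd$ on $\xx$, very ample on every $\xx_{n}$. Let $\omega_{i}$ be the weights of $W$, with multiplicity, and set $(y,y')=\sum_{i}\omega_{i}(y)\omega_{i}(y')$. This is a rational scalar product on $\ka_{T}$. It is invariant under the Weyl group, so $\ka_{M}\perp\ka_{T}^{M}$. From the definition, $T$ acts on the fiber of $\cd$ at $\ep^{\mu}$ by the character $(\mu,\cdot)$. We use the scalar product to identify $X^{*}(A)\otimes\br$ with $\ka$.

Embed $\xx_{n}$ in the space $\bp(R_{n})$ of lines in $R_{n}=H^{0}(\xx_{n},\cd)^{*}$. The next proposition says that $\ec(x)$ is a moment polytope, a point of view familiar from \cite{anderson}.

\begin{prop}\label{poly}
Let $x\in\xx_{n}$.
\begin{enumerate}
\item Write $x=[\sum v_{\omega}]$, with $v_{\omega}\in R_{n}$ of $A$-weight $\omega$. Then $\ec(x)$ is the convex hull of the $-\omega$ with $v_{\omega}\neq0$.
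\item For rational $\lambda\in\ka$, the face of $\ec(x)$ on which $(\lambda,\cdot)$ is maximal is $\ec(f_{P_{\lambda}}(x))$.
\item Only finitely many polytopes occur on $\xx_{n}$, and $\ec(x')\supset\ec(x)$ for all $x'$ in a neighborhood of $x$ in $\xx_{n}$.
\item If $x\in\xx^{M}[\nu]$, then $\ec(x)\subset\nu+\ka^{M}$, and $\ec(x)$ is the same whether computed in $G$ or in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta(x)$ be the convex hull in (1). Passing to $\lim_{t\to0}\lambda(t)x$ keeps exactly the non-zero $v_{\omega}$ with $(\lambda,\omega)$ minimal. So (2) holds for $\Delta$. For $z\in\xx^{M_{0}}$, the polytope $\Delta(z)$ is a point, namely the weight of $A$ on $\cd_{z}$. This weight is locally constant and equals $\mu_{M_{0}}$ at $\ep^{\mu}$, so it is $H_{M_{0}}(z)$. Hence, when $P_{\lambda}\in\cp(M_{0})$, the face of $\Delta(x)$ defined by $\lambda$ is the vertex $H_{P_{\lambda}}(x)$. Such rational $\lambda$ are dense in $\ka$, so every vertex is obtained. This proves (1) and (2), and (3) follows from (1).

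For (4), the limits of $x$ under cocharacters of $A$ are the same in $\xx$ and in $\xx^{M}$, and they stay in the connected component of $x$ in $\xx^{M}$.
\end{proof}

In $\bp(R_{n})$, the attractor of a weight space of $\lambda$ is a locally closed subscheme. It follows that the part of $\xx^{P}$ above $\xx^{M}[\nu]$ is locally closed in $\xx$. Note also that an invariant locally closed subscheme of $\bp(R_{n})$ is covered by invariant affine open subsets.

\subsection{Hyperbolic localization}

We use the contraction lemma and Braden's theorem in the following form.

\begin{thm}[{\cite[Theorem 1]{braden}, \cite[Theorem B]{richarz}}]\label{braden}
Let $V$ be a separated $k$-scheme of finite type with commuting actions of $A$ and $\gm$, covered by $\gm$-invariant affine open subsets. Let $Z$ be open and closed in $V^{\gm}$. Suppose that its attractor $S^{+}$ and its repeller $S^{-}$ are locally closed in $V$, with $S^{+}\cap S^{-}=Z$. Then the restriction maps
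$$
H^{*}_{A}(S^{\pm})\to H^{*}_{A}(Z),\qquad H^{*}_{A,S^{+}}(V)\to H^{*}_{A,Z}(S^{-})
$$
are isomorphisms.
\end{thm}

To obtain this form, apply the cited theorem to the constant sheaf on $V\times^{A}(\ba^{n}\setminus0)^{\dim A}$ and take cohomology. The normality assumed in \cite{braden} is removed in \cite{richarz}.

\section{Existence of the quotient as an ind-$k$-scheme}

We always take $\xi\in\ka$ with $\xi_{G}\in\ka_{G,\bz}$, and we put
$$
\xx^{\xi}=\{x\in\xx\mid\xi\in\ec(x)\}.
$$
By Proposition \ref{poly}, this is an $A$-invariant open subset of $\xx[\xi_{G}]$ (compare \cite[\S18]{cl}). For semisimple $G$ we have $\xx[\xi_{G}]=\xx$. The corresponding subset for a Levi subgroup $M$ is written $\xx^{M,\xi}$.

\begin{defn}
The \emph{walls} are the affine subspaces $\nu+\ka^{M}$, for $M\in\cl(M_{0})$, $M\neq G$, and $\nu\in\ka_{M,\bz}$. We call $\xi$ \emph{generic} if it lies on no wall.
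\end{defn}

The walls form a locally finite family. For $M_{0}=T$, a vector on which no non-trivial character of $T$ is integral is generic, so the parameters of \cite{chen} are included. By Proposition \ref{poly}(4),
\begin{equation}\label{avoid}
\xx^{\xi}\cap\xx^{M}=\emptyset\qquad\text{if $\xi$ is generic and $M\in\cl(M_{0})$, $M\neq G$.}
\end{equation}
Theorem \ref{A} is a special case of the following statement.

\begin{prop}\label{quot}
Let $\xi$ be generic. Then $\xx^{\xi}=\xx^{\xi'}$ for some generic rational $\xi'$. Choose $m>0$ such that $\kappa=m\xi'$ is a character of $A$. For every $n$, the subset $\xx_{n}^{\xi}$ is the semistable locus of $\cd^{\otimes m}\otimes\kappa^{-1}$ on $\xx_{n}$, and $A/A_{G}$ acts on it with finite stabilizers. The geometric quotients $\xx^{\xi}_{n}/A$ exist and are projective, and the transition maps are closed immersions.
\end{prop}

\begin{proof}
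Let $x\in\xx[\xi_{G}]$. A boundary point of $\ec(x)$ in $\xi_{G}+\ka^{G}$ maximizes $(\lambda,\cdot)$ for some non-zero rational $\lambda\in\ka^{G}$. By Proposition \ref{poly}(2) and (4), it lies on a wall. So $\xx^{\xi}$ does not change when $\xi$ moves in a ball of $\xi_{G}+\ka^{G}$ which misses the walls. This gives $\xi'$.

By Proposition \ref{poly}(1) and the Hilbert-Mumford criterion \cite{git}, a point $x$ is semistable if and only if $0\in m\,\ec(x)-\kappa$, that is, $\xi'\in\ec(x)$. Hence $\xx^{\xi}_{n}$ has a projective good quotient. By (\ref{avoid}), a cocharacter of $A$ fixing a point of $\xx^{\xi}$ is central in $G$. So the stabilizers in $A/A_{G}$ are finite. All orbits in $\xx_{n}^{\xi}$ then have the same dimension and are closed, and the quotient is geometric. Finally, taking invariants under a torus is exact, so closed immersions pass to the quotient.
\end{proof}

\emph{From now on $\xi$ is rational}; by the proposition, this loses nothing for the theorems of the introduction. It is assumed generic only when we say so. If $G$ is semisimple and $\xi$ is generic, the finiteness of the stabilizers gives
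\begin{equation}\label{coarse}
H_{*}^{A}(Y)=H_{*}(Y/A)\qquad\text{for every closed invariant $Y\subset\xx^{\xi}$.}
\end{equation}

\section{Arthur-Kottwitz reduction and equivariant homology}

\subsection{Attracting sets in an affine Springer fiber}

Affine Springer fibers are given their reduced structure.

\begin{defn}\label{adm}
An element $\gamma\in\km_{0}(F)$ is \emph{admissible} if $\ad\gamma$ is invertible on $(\kg/\km_{0})(F)$ and each $\xx^{M_{0}}_{\gamma}[\nu]$ is of finite type.
\end{defn}

The second condition is automatic for $M_{0}=T$. In characteristic zero or large, a regular semisimple element is admissible when $M_{0}$ is the centralizer of the maximal split subtorus of its centralizer. Indeed, $X_{*}(A)$ then acts on $\xx_{\gamma}^{M_{0}}$ with projective quotient \cite[\S3]{kl}, \cite[\S3.4]{ngo}, and it shifts $H_{M_{0}}$ freely.

We fix an admissible $\gamma$. It remains admissible for every $M\in\cl(M_{0})$. For $P=MN\in\cf(M_{0})$ we have $f_{P}(\xx_{\gamma})=\xx_{\gamma}^{M}=\xx_{\gamma}\cap\xx^{M}$. Put
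$$
d_{P}=\val\det(\ad\gamma\mid\kn(F)).
$$
For $z=mK\in\xx^{M}$, write $\kn_{z}=\Ad(m)\kn(\co)$, and similarly $\kn^{-}_{z}$ and $\kg_{z}$. The next lemma goes back to Kazhdan and Lusztig \cite[\S5]{kl}. We need it in families.

\begin{lem}\label{tower}
Let $Z\subset\xx^{M}_{\gamma}[\nu]$ be open and of finite type, and let $S=\xx_{\gamma}\cap f_{P}^{-1}(Z)$. Then $f_{P}:S\to Z$ is a tower of torsors under vector bundles, of total rank $d_{P}$. The normal bundle of the section $Z\subset S$ has fibers
$$
\{a\in\kn(F)\mid[\gamma,a]\in\kn_{z}\}/\kn_{z}.
$$
\end{lem}

\begin{proof}
Write $P=P_{\lambda}$ with $\lambda\in X_{*}(A)$, and let $\kn=\bigoplus_{i\geq1}\kn_{i}$ be the weight decomposition. Let $P_{i}$ be the quotient of $P$ by the root subgroups of weight $>i$. Then $P_{0}=M$, and the kernel of $P_{i}\to P_{i-1}$ is the vector group $\kn_{i}$, on which $P_{i}$ acts linearly through $M$. Let $S_{i}\subset\xx^{P_{i}}\times_{\xx^{M}}Z$ be the subfunctor on which $\Ad(p^{-1})\gamma$ is integral.

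Consider an $R$-point of $S_{i-1}$ above $z\in Z(R)$. \'Etale locally it is the image of some $p\in P_{i}(R(\!(\ep)\!))$, and
$$
\gamma\in c+\Ad(p)\,\kp_{i}(R[\![\ep]\!])\qquad\text{for some }c\in\kn_{i}(R(\!(\ep)\!)).
$$
Its lifts to $\xx^{P_{i}}$ are the $ap$, with $a\in\kn_{i}(R(\!(\ep)\!))/\kn_{i,z}$. Since $\Ad(a^{-1})\gamma=\gamma+[\gamma,a]$, such a lift lies in $S_{i}$ if and only if $[\gamma,a]\equiv-c$ modulo $\kn_{i,z}$. As $\ad\gamma$ is invertible on $\kn_{i}(F)$, the solutions form a torsor under $(\ad\gamma)^{-1}\kn_{i,z}/\kn_{i,z}$. This quotient of nested lattices is a vector bundle of rank $\val\det(\ad\gamma\mid\kn_{i}(F))$.

For large $i$, the scheme $S_{i}$ has the same points as $S$. It is smooth over $Z$, hence reduced, so it equals $S$. Linearizing the integrality condition at $z$ gives the normal bundle.
\end{proof}

\begin{lem}\label{finite}
For a bounded subset $\Omega\subset\ka$, the points $x\in\xx_{\gamma}$ such that $\ec(x)$ meets $\Omega$ form an open subscheme of finite type.
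\end{lem}

\begin{proof}
Openness follows from Proposition \ref{poly}(3). Fix $P\in\cp(M_{0})$. By admissibility and Lemma \ref{tower}, each fiber of $H_{P}$ on $\xx_{\gamma}$ lies in some $\xx_{n}$. The lattice $X_{*}(A)$ permutes these fibers with finitely many orbits. So the diameter of $\ec(x)$ is bounded on $\xx_{\gamma}$, and our set meets only finitely many fibers.
\end{proof}

In particular, for generic $\xi$ the quotient $\xx^{\xi}_{\gamma}/A$ is closed in some $\xx^{\xi}_{n}/A$, and so it is projective.

\subsection{A Thom isomorphism}\label{setup}

Let $V\subset\xx_{\gamma}$ be an $A$-invariant open subscheme of finite type. Let $P=P_{\lambda}=MN\neq G$, with $\lambda\in X_{*}(A)$ primitive, and let $\nu\in\ka_{M,\bz}$. Consider the reduced schemes
$$
Z=V\cap\xx^{M}[\nu],\qquad S^{+}=\xx_{\gamma}\cap f_{P}^{-1}(Z),\qquad S^{-}=\xx_{\gamma}\cap f_{P^{-}}^{-1}(Z).
$$
Since $V$ is open and invariant, it contains $S^{\pm}$. They are the attractor and the repeller of $Z$ for $\lambda$. If $x\in S^{+}\cap S^{-}$, then $(\lambda,\cdot)$ is constant on $\ec(x)$, so $x$ is fixed and lies in $Z$. Thus Theorem \ref{braden} applies.

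Let $E^{\pm}$ be the normal bundle of $Z$ in $S^{\pm}$. The weights of $\lambda$ are positive on $E^{+}$ and negative on $E^{-}$. Write $A=\lambda(\gm)\times A'$, so that $H^{*}_{A}(Z)=H^{*}_{A'}(Z)[u]$ with $\deg u=2$. The coefficient of $u^{j}$ in the equivariant Chern class $c_{j}(E^{\pm})$ is the $j$-th elementary symmetric function of the weights. Hence
\begin{equation}\label{chern}
c_{j}(E^{\pm})=(\text{non-zero constant})\cdot u^{j}+(\text{lower powers of }u),\qquad0\leq j\leq\operatorname{rk}E^{\pm}.
\end{equation}

\begin{prop}\label{thom}
Let $d=d_{P^{-}}$. There are isomorphisms
\begin{equation}\label{thomiso}
H^{*}_{A,S^{+}}(V)\cong H^{*}_{A,Z}(S^{-})\cong H_{A}^{*-2d}(Z)(-d).
\end{equation}
If $S^{+}$ is closed in $V$, there is a short exact sequence
$$
0\to H^{A}_{*}(V\setminus S^{+})\to H^{A}_{*}(V)\to H^{A}_{*-2d}(Z)(d)\to0.
$$
\end{prop}

\begin{proof}
The first isomorphism is Theorem \ref{braden}. The second is the Thom isomorphism for a section of the smooth morphism $S^{-}\to Z$. Under (\ref{thomiso}), the composition $H^{*}_{A,S^{+}}(V)\to H^{*}_{A}(V)\to H^{*}_{A}(Z)$ is multiplication by $c_{d}(E^{-})$. It is injective by (\ref{chern}). So the long exact sequence of the pair $(V,V\setminus S^{+})$ breaks into short ones, which we dualize.
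\end{proof}

\subsection{The reduction}

We now recall the reduction of \cite[\S4]{chen}, in Kirwan's form, which does not require $\xi$ to be generic. For $x\in\xx_{\gamma}[\xi_{G}]$, let $\xi-\beta(x)$ be the point of $\ec(x)$ nearest to $\xi$. The vector $\beta(x)\in\ka^{G}$ is rational. By Lemma \ref{finite}, only finitely many of its values lie in a given ball. List the non-zero values as $\beta_{1},\beta_{2},\dots$ in order of non-decreasing length, put $\beta_{0}=0$, and let
$$
U_{j}=\{x\in\xx_{\gamma}[\xi_{G}]\mid\beta(x)\in\{\beta_{0},\dots,\beta_{j}\}\}.
$$
Thus $U_{0}=\xx^{\xi}_{\gamma}$. For $x'$ near $x$ we have $\ec(x')\supset\ec(x)$, so either $|\beta(x')|<|\beta(x)|$ or $\beta(x')=\beta(x)$. Hence the $U_{j}$ are open. They are of finite type and exhaust $\xx_{\gamma}[\xi_{G}]$, so
$$
H^{A}_{*}(\xx_{\gamma}[\xi_{G}])=\varinjlim H_{*}^{A}(U_{j}).
$$

\begin{lem}\label{strata}
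Let $j\geq1$ and $\beta=\beta_{j}$. In \S\ref{setup}, take $V=U_{j}$, $P=P_{\beta}=MN$ and $\nu=(\xi-\beta)_{M}$. Then $Z=\xx_{\gamma}^{M,\xi-\beta}$ and $S^{+}=U_{j}\setminus U_{j-1}$.
\end{lem}

\begin{proof}
We have $\beta(x)=\beta$ if and only if $\xi-\beta$ belongs to $\ec(x)$ and maximizes $(\beta,\cdot)$ there. By Proposition \ref{poly}(2), this means that $f_{P}(x)\in\xx_{\gamma}^{M,\xi-\beta}$. In particular $\nu\in\ka_{M,\bz}$.

Since $\beta\in\ka_{M}$, the point $\xi-\beta$ is the orthogonal projection of $\xi$ on $\nu+\ka^{M}$. So a point $z\in\xx_{\gamma}^{M}[\nu]$ satisfies $\beta(z)=\beta$ if $\xi-\beta\in\ec(z)$, and $|\beta(z)|>|\beta|$ otherwise. This identifies $Z$, and then $S^{+}$.
\end{proof}

Proposition \ref{thom} now gives the following theorem. By (\ref{coarse}), it contains Theorem \ref{C}(1).

\begin{thm}\label{perfect}
For $j\geq1$, let $P_{\beta_{j}}=M_{j}N_{j}$ and $d_{j}=d_{P_{\beta_{j}}^{-}}$. There are exact sequences
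$$
0\to H^{A}_{*}(U_{j-1})\to H^{A}_{*}(U_{j})\to H^{A}_{*-2d_{j}}\big(\xx_{\gamma}^{M_{j},\xi-\beta_{j}}\big)(d_{j})\to0.
$$
Consequently, the map $H^{A}_{i}(\xx^{\xi}_{\gamma})\to H^{A}_{i}(\xx_{\gamma}[\xi_{G}])$ is injective for all $i$, and bijective for $i<2\min_{P\neq G}d_{P}$. \qed
\end{thm}

We shall regard the $H_{*}^{A}(U_{j})$ as subspaces of $H_{*}^{A}(\xx_{\gamma}[\xi_{G}])$.

\section{Poincar\'e series of $\xx^{\xi}/T$ for all groups}

In this section $G$ is semisimple and $M_{0}=T$.

\begin{proof}[Proof of Theorem \ref{B}]
We first show that $H_{*}^{T}(\xx^{\xi})\to H^{T}_{*}(\xx)$ is bijective for every rational $\xi$. The map $\xx^{G}\to\xx^{G_{\mathrm{ad}}}$ is ind-proper and, by the Bruhat decomposition, bijective onto a union of connected components. It is therefore a universal homeomorphism onto that union. It respects the polytopes, and the isogeny $T\to T_{\mathrm{ad}}$ does not affect equivariant homology. So we may assume that $G$ is adjoint.

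Each root is then part of a basis of $X^{*}(T)$, so its differential is non-zero. Choose $\gamma_{0}\in\kt(k)$ on which no root vanishes. The elements $\gamma_{m}=\ep^{m}\gamma_{0}$ are admissible, with $d_{P}=m\dim N_{P}$. By Theorem \ref{perfect},
$$
H^{T}_{i}(\xx^{\xi}_{\gamma_{m}})\xrightarrow{\ \sim\ }H_{i}^{T}(\xx_{\gamma_{m}}),\qquad i<2m.
$$
The fibers $\xx_{\gamma_{m}}$ increase with $m$. Every point $L$ of $\xx_{n}$ lies in $\xx_{\gamma_{2n}}$, because $\gamma_{2n}L\subset\ep^{n}L_{0}\subset L$. Passing to the direct limit over $m$, we obtain $H_{*}^{T}(\xx^{\xi})\cong H_{*}^{T}(\xx)$.

For generic $\xi$, the left side is $H_{*}(\xx^{\xi}/T)$ by (\ref{coarse}). The dual map is restriction, hence a ring isomorphism. The Iwahori orbits pave $\xx$ by affine spaces, so $H^{T}_{*}(\xx)\cong H_{*}(BT)\otimes H_{*}(\xx)$. Finally, $\xx$ has $|\pi_{1}(G)|$ isomorphic connected components, and each has Poincar\'e series $\prod_{i}(1-t^{2e_{i}})^{-1}$ by Bott's formula \cite{bott}.
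\end{proof}

\begin{rem}
The isomorphisms (\ref{thomiso}) also hold non-equivariantly and with coefficients in $\mathbf{F}_{l}$. So the homology of the pair $(\xx_{\gamma_{m}},\xx^{\xi}_{\gamma_{m}})$ with these coefficients vanishes in degrees $<2m$. The same limit gives $H_{*}(\xx^{\xi},\mathbf{F}_{l})\cong H_{*}(\xx,\mathbf{F}_{l})$ for every $l\neq\mathrm{char}(k)$.
\end{rem}

\section{Homology of $\xx_{\gamma}^{\xi}/A$}

We return to a reductive $G$ and an admissible $\gamma$. In this section we assume:

\medskip
\noindent(H)\quad\emph{For each $M\in\cl(M_{0})$, there is $\chi\in X^{*}(M)\otimes k$ such that $\langle\chi,\alpha^{\vee}\rangle\neq0$ for all roots $\alpha$ of $G$ which are not roots of $M$.}
\medskip

This hypothesis passes to the Levi subgroups in $\cl(M_{0})$. It holds in the cases listed in Theorem \ref{C}(2). To see this, choose simple roots adapted to $M$, and let $\varpi_{i}$ be the fundamental weights of the simple roots outside $M$. Each $\varpi_{i}$ has a multiple in $X^{*}(M)$ by an integer invertible in $k$. For a root $\alpha$ outside $M$, some integer $\langle\varpi_{i},\alpha^{\vee}\rangle$ is non-zero, and its prime factors are bad primes. So a general $k$-linear combination of the $\varpi_{i}$ will do.

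\subsection{The normal cone is isotropic}

Keep the notation of \S\ref{setup}. Choose $\chi$ as in (H). By differentiation it gives a linear form on $\km$, which we extend by zero on $\kn\oplus\kn^{-}$. The resulting linear form $\chi$ on $\kg$ is $\Ad(M)$-invariant. Let $\res$ denote the coefficient of $\ep^{-1}$.

\begin{lem}\label{pairing}
The formula
$$
q(a,b)=\res\chi\big([[\gamma,a],b]\big),\qquad a\in E^{+}_{z},\ b\in E^{-}_{z},
$$
defines a perfect $A$-invariant pairing between the vector bundles $E^{+}$ and $E^{-}$. In particular $d_{P}=d_{P^{-}}$ when $Z\neq\emptyset$.
\end{lem}

\begin{proof}
For root vectors $e_{\alpha}\in\kn$ and $e_{-\alpha'}\in\kn^{-}$, the value $\chi([e_{\alpha},e_{-\alpha'}])$ is zero if $\alpha\neq\alpha'$, and is a non-zero multiple of $\langle\chi,\alpha^{\vee}\rangle$ if $\alpha=\alpha'$. So $\langle a,b\rangle=\res\chi([a,b])$ is an $M(F)$-invariant pairing of $\kn(F)$ with $\kn^{-}(F)$, for which $\kn_{z}$ and $\kn^{-}_{z}$ are each other's annihilators. Since $\chi\circ\ad\gamma=0$, we have
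$$
q(a,b)=\langle[\gamma,a],b\rangle=-\langle a,[\gamma,b]\rangle.
$$
As $a$ runs through the representatives of elements of $E_{z}^{+}$, the element $[\gamma,a]$ runs through $\kn_{z}$. Thus $q(\cdot,b)=0$ if and only if $b\in\kn^{-}_{z}$. Likewise $q(a,\cdot)=0$ if and only if $a\in\kn_{z}$. So $q$ is well defined and perfect on the fibers. The formula makes sense in families, and it is $A$-invariant because $A$ fixes $\gamma$ and $\chi$.
\end{proof}

We write $d$ for the common rank, and put
$$
Q=\{(a,b)\in E^{+}\oplus E^{-}\mid q(a,b)=0\}.
$$
Let $I\subset\co_{V}$ be the ideal of the part of the fixed \emph{scheme} of $\lambda$ which is supported on $Z$. Near $Z$, it is generated by the homogeneous functions of non-zero weight. Let
$$
\cv=\spec_{V}\co_{V}[t,I/t]\longrightarrow\ba^{1}
$$
be the deformation to the normal cone. Its fiber at $t=1$ is $V$. Let $C$ be its reduced fiber at $t=0$.

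\begin{prop}\label{cone}
There is an equivariant closed embedding $C\subset E^{+}\oplus E^{-}$, under which the normal bundles of $Z$ in $S^{\pm}$ are the two summands. Moreover $C\subset Q$.
\end{prop}

\begin{proof}
The fixed scheme of $S^{\pm}$ is $Z$, so $I$ restricts onto the ideal of $Z$ in $S^{\pm}$. As $E^{+}$ and $E^{-}$ have no common weight, we get a surjection
$$
I/I^{2}\otimes\co_{Z}\to(E^{+}\oplus E^{-})^{\vee}.
$$
The fiber of the source at $z$ is dual to the part of non-zero weight of the tangent space $T_{z}V$. Now $T_{z}V$ lies in the kernel of $\ad\gamma$ on $\kg(F)/\kg_{z}$, whose part of non-zero weight is $E^{+}_{z}\oplus E_{z}^{-}$. So the surjection is bijective on fibers. Its target is locally free, hence it is an isomorphism. This gives the embedding.

Let $v\in C(k)$ lie above $z$. Since $t\neq0$ on a dense open subset of $\cv$, there is an arc $\spec k[\![s]\!]\to\cv$ centered at $v$, along which $t$ becomes a non-zero element of $sk[\![s]\!]$. Put $B=k[\![s]\!]/(st^{2})$, and let $x\in V(B)$ be the point induced by the arc. Modulo $t$ it is a point of the fixed scheme, hence of $\xx^{M}$. Since $G$ and $M$ are smooth, we can represent $x$ by an element $g\in G(B(\!(\ep)\!))$ whose reduction modulo $t$ lies in $M$. The ring $B(\!(\ep)\!)$ is local, so $g$ lies in the open cell $N\times N^{-}\times M$. Write $g=nn'm$ accordingly. Then $n$ and $n'$ are trivial modulo $t$, so
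$$
n\equiv1+ta,\quad n'\equiv1+tb\pmod{st},\qquad a\in\kn(F),\ b\in\kn^{-}(F).
$$
A homogeneous function $f$ of non-zero weight near $z$ on a large $\xx_{i}$ vanishes at the fixed $B$-point defined by $m$. Hence $f(x)\equiv t\,df_{z}(a+b)$ modulo $st$. The functions $f/t$ are the linear coordinates on the normal cone, so $v$ is the class of $(a,b)$.

We have $\Ad(n^{-1})\gamma=\gamma+ty$, with $y\in\kn(B(\!(\ep)\!))$ and $y\equiv[\gamma,a]$ modulo $s$. Next, $\Ad(n'^{-1})\gamma-\gamma$ lies in $\kn^{-}(B(\!(\ep)\!))$. Since $st^{2}=0$ in $B$, we also have
$$
\Ad(n'^{-1})(ty)=ty+t^{2}[[\gamma,a],b].
$$
As $\chi$ is $\Ad(M)$-invariant and kills $\kn$ and $\kn^{-}$, it follows that
$$
\chi(\Ad(g^{-1})\gamma)=\chi(\gamma)+t^{2}\chi([[\gamma,a],b]).
$$
The left side is in $B[\![\ep]\!]$, because $x$ is a point of $\xx_{\gamma}$. Taking residues gives $\res\chi(\gamma)+t^{2}q(a,b)=0$. The elements $1$ and $t^{2}$ of $B$ are linearly independent over $k$, so $q(a,b)=0$.
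\end{proof}

\subsection{Two cohomology classes}

\begin{prop}\label{classes}
In the setting of \S\ref{setup}, the following hold.
\begin{enumerate}
\item The restriction map $H^{*}_{A,Z}(V)\to H^{*}_{A,Z}(S^{-})$ is surjective.
\item If $d\geq1$, there is a class $\eta\in H^{2d-2}_{A,S^{+}\setminus Z}(V\setminus Z)$ whose image in $H^{2d-2}_{A}(S^{+}\setminus Z)$ is $f_{P}^{*}c_{d-1}(E^{-})$.
\end{enumerate}
\end{prop}

\begin{proof}
The map in (1) is $H^{*}_{A}(Z)$-linear, so it is enough to lift the Thom class. We construct both classes on $Q$, and then carry them to $V$ along the deformation.

\emph{Construction on $Q$.} Let $Q^{\circ}\subset Q$ be the open subset where $a\neq0$. By Lemma \ref{pairing}, it is a vector bundle of rank $d-1$ over $E^{+}\setminus Z$. On that base we have an exact sequence of equivariant bundles
\begin{equation}\label{perp}
0\to Q^{\circ}\to E^{-}\xrightarrow{\ q(a,\cdot)\ }\co_{E^{+}\setminus Z}\to0,
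\end{equation}
whose last term is equivariantly trivial.

Pull back the Thom class of $E^{-}$ by the projection $Q\to E^{-}$. We get $\tau\in H^{2d}_{A,E^{+}}(Q)$. Its restriction to $Q^{\circ}$ is the Thom class of $Q^{\circ}$ times the Euler class of the quotient in (\ref{perp}), so it is zero. By excision we have an exact sequence
$$
H^{2d}_{A,Z}(Q)\to H^{2d}_{A,E^{+}}(Q)\to H^{2d}_{A,E^{+}\setminus Z}(Q^{\circ}).
$$
Hence $\tau$ lifts to a class $\theta_{0}\in H^{2d}_{A,Z}(Q)$, which restricts on $E^{-}$ to the Thom class.

Let $\eta_{0}\in H^{2d-2}_{A,E^{+}\setminus Z}(Q^{\circ})=H^{2d-2}_{A,E^{+}\setminus Z}(Q\setminus Z)$ be the Thom class of $Q^{\circ}$. On $E^{+}\setminus Z$ it restricts to $c_{d-1}(Q^{\circ})$, which equals $c_{d-1}(E^{-})$ by (\ref{perp}). Using Proposition \ref{cone}, we restrict $\theta_{0}$ to $C$ and $\eta_{0}$ to $C\setminus Z$.

\emph{Deformation.} Let $\cz=Z\times\ba^{1}\subset\cv$, and let $\cs^{\pm}\subset\cv$ be the deformation of $S^{\pm}$ to its normal bundle $E^{\pm}$. It is smooth over $\cz$, with $\cz$ as a section. We claim that restriction to the fiber $t=0$ is bijective on each of the following groups.
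\begin{enumerate}
\item[(a)] $H^{*}_{A,\cz}(\cv)$. Let $\gm$ act on $\cv$ by scaling $t$, trivially on $V$. The function $t$ has degree $1$ and the functions in $I/t$ have degree $-1$. So the fixed locus is $Z\times0$, its attractor is $\cz$, and its repeller is $C$. The claim is Theorem \ref{braden}.
\item[(b)] $H^{*}_{A,\cz}(\cs^{\pm})$. This follows from the Thom isomorphism and $H_{A}^{*}(\cz)=H_{A}^{*}(Z)$.
\item[(c)] $H^{*}_{A}(\cs^{+})$ and $H^{*}_{A,\cs^{+}}(\cv)$. Now let $\gm$ act through $\lambda$. It preserves the fibers over $\ba^{1}$, and fiber by fiber we see that $\cs^{\pm}$ are the attractor and the repeller of $\cz$. Apply Theorem \ref{braden} to $\cv$ and to $C$, and use (b).
\item[(d)] $H^{*}_{A,\cs^{+}\setminus\cz}(\cv\setminus\cz)$ and $H^{*}_{A}(\cs^{+}\setminus\cz)$. This follows from (a)--(c) by the five lemma.
\end{enumerate}
The invariant affine covers needed here exist because $\cv$ is affine over $V$.

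By (a), $\theta_{0}$ extends to a class in $H^{2d}_{A,\cz}(\cv)$. By (b), its restriction to $\cs^{-}$ is the Thom class of $\cz$, since this is true at $t=0$. Restricting to $t=1$ proves (1). By (d), $\eta_{0}$ extends to a class in $H^{2d-2}_{A,\cs^{+}\setminus\cz}(\cv\setminus\cz)$, whose restriction to $\cs^{+}\setminus\cz$ is the pull-back of $c_{d-1}(E^{-})$ from $Z$. Restricting to $t=1$ proves (2).
\end{proof}

\subsection{The image of the homology of the quotient}

\begin{prop}\label{criterion}
Let $v\in H_{*}^{A}(\xx_{\gamma}[\xi_{G}])$. Suppose that for each $M\in\cl(M_{0})$, $M\neq G$, and each $\nu\in\ka_{M,\bz}$, the class $v$ comes from an invariant open subscheme of finite type $O\subset\xx_{\gamma}[\xi_{G}]$ disjoint from $\xx^{M}[\nu]$. Then $v\in H^{A}_{*}(\xx^{\xi}_{\gamma})$.
\end{prop}

\begin{proof}
Let $j$ be minimal with $v\in H^{A}_{*}(U_{j})$, and suppose that $j\geq1$. Let $M$, $\nu$, $Z$ and $S^{\pm}$ be as in Lemma \ref{strata}. Since $v$ does not come from $U_{j}\setminus S^{+}$, some class $c\in H^{*}_{A,S^{+}}(U_{j})$ pairs non-trivially with $v$.

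Take $O$ for this pair $(M,\nu)$, and choose $V'=U_{j'}$ containing $U_{j}$ and $O$. Then $v$ comes from $O$ already in $H^{A}_{*}(V')$, by Theorem \ref{perfect}. Let $Z'=V'\cap\xx^{M}[\nu]$, with repeller $S'^{-}$. Consider the restrictions
$$
H^{*}_{A,Z'}(V')\to H^{*}_{A,Z'}(S'^{-})\to H^{*}_{A,Z}(S^{-}).
$$
The first is surjective by Proposition \ref{classes}(1). Under the Thom isomorphisms, the second is $H^{*}_{A}(Z')\to H^{*}_{A}(Z)$. It is surjective too: $Z=\xx_{\gamma}^{M,\xi-\beta_{j}}$, so $H_{*}^{A}(Z)\to H^{A}_{*}(\xx^{M}_{\gamma}[\nu])$ is injective by Theorem \ref{perfect} for $M$, and this map factors through $H_{*}^{A}(Z')$.

The composition can also be written as
$$
H^{*}_{A,Z'}(V')\to H^{*}_{A,Z}(U_{j})\to H^{*}_{A,S^{+}}(U_{j})\xrightarrow{\ \sim\ }H^{*}_{A,Z}(S^{-}).
$$
So $c$ is the image of a class $c'$ on $V'$ supported on $Z'$. This class vanishes on $O$. Hence $\langle c,v\rangle=\langle c',v\rangle=0$, a contradiction.
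\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Here $G$ is semisimple and $\xi$ is generic. Let $H\subset H^{A}_{*}(\xx_{\gamma})$ be the image of $H_{*}(\xx^{\xi}_{\gamma}/A)=H^{A}_{*}(\xx_{\gamma}^{\xi})$. It is finite dimensional. For $\mu\in\Lambda$, the open set $\ep^{\mu}\xx_{\gamma}^{\xi}=\xx_{\gamma}^{\xi+\mu}$ meets no $\xx^{M}$ with $M\neq G$, by (\ref{avoid}). So $\ep^{\mu}H\subset H$ by Proposition \ref{criterion}, and all vectors of $H$ are $\Lambda$-finite.

Conversely, let $H'$ be a finite dimensional $\Lambda$-stable subspace. It comes from some $U_{j}$, and therefore from $\ep^{\mu}U_{j}$ for every $\mu\in\Lambda$. The polytopes of the points of $U_{j}$ lie in a bounded set $\Omega$. Given $M\neq G$ and $\nu$, choose $\mu$ such that $\mu+\Omega$ misses the wall $\nu+\ka^{M}$. Then $\ep^{\mu}U_{j}$ is disjoint from $\xx^{M}[\nu]$. Proposition \ref{criterion} gives $H'\subset H$.

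Dually, $H^{*}_{A}(\xx_{\gamma})\to H^{*}(\xx^{\xi}_{\gamma}/A)$ is a surjective ring homomorphism. Its kernel is the annihilator of the $\Lambda$-finite vectors, which does not depend on $\xi$.
\end{proof}

\section{Comparison of the two purity statements}

In this section $k$ is $\overline{\mathbf{F}}_{p}$ or $\mathbf{C}$, and $\gamma$ is admissible.

\begin{lem}\label{eqpure}
$H_{*}(\xx_{\gamma})$ is pure if and only if $H_{*}^{A}(\xx_{\gamma})$ is pure.
\end{lem}

\begin{proof}
The direct implication follows from the spectral sequence $H_{*}(BA)\otimes H_{*}(\xx_{\gamma})\Rightarrow H^{A}_{*}(\xx_{\gamma})$. For the converse, let $A_{1}\subset A_{2}$ be subtori of $A$ with $A_{2}/A_{1}\cong\gm$, and suppose that $H^{A_{2}}_{*}(\xx_{\gamma})$ is pure. In the Gysin sequence
$$
H^{A_{2}}_{i-1}(\xx_{\gamma})(1)\to H^{A_{1}}_{i}(\xx_{\gamma})\to H^{A_{2}}_{i}(\xx_{\gamma}),
$$
the left term has weight $-i-1$. The middle term is a direct limit of homology groups of projective varieties, so its weights are $\geq-i$. The first map is therefore zero, and the middle term is pure. We descend in this way from $A$ to the trivial torus.
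\end{proof}

\begin{prop}\label{levi}
Assume (H), and that $\ad\gamma$ is topologically nilpotent. If $H^{A}_{*}(\xx_{\gamma}^{\xi})$ is pure, then $H^{A}_{*}(\xx^{L}_{\gamma}[\nu'])$ is pure for all $L\in\cl(M_{0})$ and all $\nu'\in\ka_{L,\bz}$ with $\nu'_{G}=\xi_{G}$.
\end{prop}

\begin{proof}
We use induction on $\dim\ka^{G}$. If $G=M_{0}$, then $\xx^{\xi}_{\gamma}=\xx_{\gamma}[\xi_{G}]$ and there is nothing to prove.

Let $P=P_{\lambda}=MN\in\cf(M_{0})$ be a maximal proper parabolic subgroup, and let $\nu\in\ka_{M,\bz}$ with $\nu_{G}=\xi_{G}$. The wall $\nu+\ka^{M}$ is contained in no other wall. So it has a rational point $\zeta$ lying on no other wall. Apply \S\ref{setup} to $V=\xx_{\gamma}^{\zeta}$. Then $Z=\xx_{\gamma}^{M,\zeta}$, and $d=d_{P}\geq1$ by topological nilpotence. We shall prove that $H_{*}^{A}(Z)$ is pure.

A point $x\in V$ lies in $S^{+}$ if and only if $(\lambda,\cdot)\leq(\lambda,\zeta)$ on $\ec(x)$. So $S^{+}$ is closed in $V$, by Proposition \ref{poly}(3), and likewise $S^{-}$. Let $O=V\setminus S^{-}$. By Proposition \ref{thom} for $P^{-}$ and Theorem \ref{perfect} for $\zeta$, the maps
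$$
H^{A}_{*}(O)\to H^{A}_{*}(V)\to H^{A}_{*}(\xx_{\gamma}[\xi_{G}])
$$
are injective. By the choice of $\zeta$, a point of $V$ which belongs to some $\xx^{L}$, $L\neq G$, lies in $Z\subset S^{-}$. So $O$ meets no such $\xx^{L}$. By Proposition \ref{criterion}, $H^{A}_{*}(O)$ is contained in $H^{A}_{*}(\xx^{\xi}_{\gamma})$. It is therefore pure.

By (\ref{chern}) and the Gysin sequence,
$$
H^{*}_{A}(S^{+}\setminus Z)=H^{*}_{A}(Z)/(c_{d}(E^{+}))=\bigoplus_{j=0}^{d-1}H^{*}_{A'}(Z)\,u^{j}.
$$
Restrict from $O$ to its closed subset $S^{+}\setminus Z$, and take the coefficient of $u^{d-1}$. This gives a map compatible with weights,
$$
H_{A}^{i+2d-2}(O)\to H^{i}_{A'}(Z)(1-d).
$$
Let $\eta$ be as in Proposition \ref{classes}(2), and let $b\in H^{i}_{A'}(Z)$. The product $\eta\cdot f_{P}^{*}b$ is supported on $S^{+}\setminus Z$, so it defines a class on $O$. It restricts to $c_{d-1}(E^{-})\,b$. By (\ref{chern}), our map sends it to a non-zero multiple of $b$. So the map is surjective. Hence $H^{*}_{A'}(Z)$ is pure, and so is $H^{*}_{A}(Z)=H_{A'}^{*}(Z)[u]$.

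The induction hypothesis for $(M,\zeta)$ now gives the conclusion for all $(L,\nu')$ with $L\subset M$ and $\nu'_{M}=\nu$. Letting $(M,\nu)$ vary, we obtain it for all $L\neq G$.

It remains to treat $L=G$. In Theorem \ref{perfect}, the group $H^{A}_{*}(\xx_{\gamma}^{M_{j},\xi-\beta_{j}})$ injects into $H_{*}^{A}(\xx_{\gamma}^{M_{j}}[(\xi-\beta_{j})_{M_{j}}])$, by the same theorem for $M_{j}$. So it is pure. Since $H^{A}_{*}(U_{0})$ is pure by assumption, the exact sequences show that every $H_{*}^{A}(U_{j})$ is pure. So is their union $H_{*}^{A}(\xx_{\gamma}[\xi_{G}])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $\xx_{\gamma}$ is pure, then $H^{A}_{*}(\xx_{\gamma})$ is pure by Lemma \ref{eqpure}, and it contains $H_{*}(\xx_{\gamma}^{\xi}/A)$ by Theorem \ref{C}(1). Conversely, if $\xx^{\xi}_{\gamma}/A$ is pure, then $H_{*}^{A}(\xx_{\gamma})$ is pure by (\ref{coarse}) and Proposition \ref{levi} with $L=G$. Lemma \ref{eqpure} then shows that $\xx_{\gamma}$ is pure.
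\end{proof}

\end{document}
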